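\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\LCS}{\mathrm{LCS}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title{Synchronization Strings: A Greedy Construction over Small Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Synchronization strings were introduced by Haeupler and Shahrasbi to reduce insertions and deletions to erasures and substitutions. Cheng, Haeupler, Li, Shahrasbi and Wu proved that the smallest alphabet carrying an infinite $\eps$-synchronization string has size between $\Omega(\eps^{-3/2})$ and $O(\eps^{-2})$, and that a string of length $n$ over $O(\eps^{-2})$ symbols can be found in expected time $O(n^5\log n)$. Their construction applies the Lov\'asz Local Lemma to a specially designed distribution.

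We give a short, self-contained proof of this theorem. The string is written from left to right, and each symbol is chosen to keep a weighted count of self-matchings below $1$. The analysis consists of two geometric series and the pigeonhole principle. It yields the infinite string directly, together with a deterministic $O(n^3)$-time algorithm that works for every $\eps$.

Further, one extra term in the weight gives long-distance synchronization strings, and a substitution argument then gives highly explicit linear-time constructions over $O(\eps^{-2})$ symbols, in place of $O(\eps^{-3})$.
\end{abstract}

\section{Introduction}

A \emph{synchronization string} is a string in which no two neighboring intervals resemble each other in edit distance. Such strings arise both in coding theory and in pattern avoidance. We review the relevant work in each area before stating our results.

\subsection{Motivation and Earlier Work in Coding Theory}

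After an insertion or a deletion, the receiver of a message no longer knows the position of each symbol. Haeupler and Shahrasbi~\cite{HS17} showed that most positions can be recovered if every transmitted symbol is labeled by the corresponding symbol of an $\eps$-synchronization string; see~\cite{survey} for the many applications. The labels cost rate, so one wants their alphabet to be small. The bound in~\cite{HS17} is $O(\eps^{-4})$, and~\cite{HS18} gives deterministic constructions over $\eps^{-O(1)}$ symbols.

Cheng, Haeupler, Li, Shahrasbi and Wu~\cite{CHLSW} proved the upper bound $O(\eps^{-2})$ and the lower bound $\Omega(\eps^{-3/2})$. For the upper bound they sample each symbol so that it differs from the preceding $\Theta(\eps^{-2})$ symbols. They prove that disjoint intervals still behave independently, estimate the probability that an interval is bad, and verify the conditions of the general Local Lemma. To obtain an algorithm, they re-encode the distribution by independent variables and apply Moser--Tardos resampling~\cite{MT}. For constant $\eps$, a second Local Lemma computation and the algorithm of~\cite{CGH} make the construction deterministic.

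The later proofs that we know of are also probabilistic. Bhattacharya et al.~\cite{BDG} construct the essentially equivalent \emph{locally self-matching strings} over $O(\eps^{-2})$ symbols, drawing on the argument of~\cite{CHLSW}. Xu, Fu, Qiao and Tao~\cite{XFQT} use the Local Lemma to show that three symbols suffice when $\eps$ is close to $1$.

\subsection{Motivation and Earlier Work in Pattern Avoidance}

Synchronization strings are a robust form of Thue's square-free strings~\cite{Thue}. Camungol and Rampersad~\cite{CR} used entropy compression to avoid adjacent intervals of equal length with a long common subsequence.

Our method comes from this area. Miller~\cite{Miller} avoids a set of forbidden substrings by giving exponential weights to the pending threats and always choosing a symbol that keeps their total below $1$, much as in the Erd\H{o}s--Selfridge strategy~\cite{ESelf}. Rosenfeld and Shen~\cite{RS} turned this into a general game. They used it to replace the Local Lemma, often with efficient algorithms, for square-free strings and for adjacent blocks that are far apart in Hamming distance. The greedy principle below is due to these authors. Our contribution is a weight on self-matchings that handles edit distance at all scales at once, gives the bound $O(\eps^{-2})$, and obeys a simple recurrence.

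\subsection{Our Results}

\subsubsection{Bounds on the Alphabet Size}

Our main result is a simpler proof of \cite[Theorem~1.1]{CHLSW}. We prove it in the following stronger form, in which a deterministic $O(n^3)$ algorithm replaces the randomized $O(n^5\log n)$ one.

\begin{theorem}\label{thm:main}
Let $0<\eps<1$.
\begin{enumerate}
\item[(a)] There is an infinite $\eps$-synchronization string over $8\lceil 4/\eps\rceil^2\le 200\,\eps^{-2}$ symbols.
\item[(b)] Its first $n$ symbols can be computed deterministically in time $O(n^3)$, where the implied constant does not depend on $\eps$.
\item[(c)] Every $\eps$-synchronization string of length at least $3(3\eps)^{-3/2}$ uses more than $(3\eps)^{-3/2}$ symbols.
\end{enumerate}
\end{theorem}

The simplification lies in parts (a) and (b), which need no random sampling, no estimate of binomial coefficients, no separate treatment of short intervals and no compactness argument. Part (c) is deduced in~\cite{CHLSW} from two cited theorems. We prove it directly, using the ideas behind those theorems.

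\subsubsection{Long-Distance and Highly Explicit Constructions}

The same weight also leads to \cite[Theorems~1.2 and~1.3]{CHLSW}. In both theorems, the alphabet of the linear-time construction shrinks from $O(\eps^{-3})$ to $O(\eps^{-2})$.

\begin{theorem}\label{thm:long}
For all $0<\eps<1$ and $n$, an $O(1/\eps)$-long-distance $\eps$-synchronization string of length $n$ over $O(\eps^{-2})$ symbols can be computed deterministically in time $O(n^3)$. For constant $\eps$, there are a constant $c$ and a $c$-long-distance $\eps$-synchronization string of length $n$ over $O(\eps^{-2})$ symbols, any symbol of which can be computed in time $O(1)$ after $O(\log n)$ preprocessing.
\end{theorem}

\begin{theorem}\label{thm:infinite}
For constant $0<\eps<1$, there is an infinite $\eps$-synchronization string $S$ over $O(\eps^{-2})$ symbols such that $S[1,i]$ can be computed in time $O(i)$ and $S[i,i+\log i]$ in time $O(\log i)$.
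\end{theorem}

\section{Notations and Definitions}

We write $S[i,j]$ and $S[i,j)$ for the substrings of $S$ on the corresponding intervals of positions. Logarithms are to base $2$ unless indicated. Running times refer to a RAM with words of $\Theta(\log n)$ bits and unit-cost arithmetic, including division, where $n$ is the length or position requested.

The edit distance $\ED(X,Y)$ is the least number of insertions and deletions turning $X$ into $Y$. It equals $|X|+|Y|-2\LCS(X,Y)$, where $\LCS(X,Y)$ is the length of a longest common subsequence.

\begin{definition}[$\eps$-synchronization string]
A finite or infinite string is an \emph{$\eps$-synchronization string} if any two adjacent nonempty substrings $X,Y$ satisfy $\ED(X,Y)>(1-\eps)(|X|+|Y|)$, or equivalently
\begin{equation}\label{eq:sync}
\LCS(X,Y)<\tfrac{\eps}{2}\,(|X|+|Y|).
\end{equation}
A string of length $n$ is a \emph{$c$-long-distance} $\eps$-synchronization string if \eqref{eq:sync} also holds for all disjoint nonempty substrings with $|X|+|Y|>c\log n$.
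\end{definition}

\begin{definition}[Self-matching, cf.~\cite{HS17}]
A \emph{self-matching} $M$ of $S$ is a sequence of $m\ge1$ pairs of positions $(a_1,b_1),\dots,(a_m,b_m)$ such that
\[
a_1<\dots<a_m,\qquad b_1<\dots<b_m,\qquad a_r<b_r\ \text{ and }\ S[a_r]=S[b_r]\ \text{ for all } r.
\]
We call the $a_r$ its \emph{left ends} and the $b_r$ its \emph{right ends}. Its \emph{size} is $m$ and its \emph{span} is $s=b_m-a_1+1$.
\end{definition}

A nonempty common subsequence of adjacent substrings $X,Y$ gives a self-matching of span at most $|X|+|Y|$.

\section{$\eps$-Synchronization Strings with Alphabet Size $O(\eps^{-2})$}\label{sec:upper}

In this section we prove parts (a) and (b) of Theorem~\ref{thm:main}. Fix an integer $k\ge2$, and put $\theta=1-1/k$ and $q=8k^2$. We use two facts about $\theta$:
\[
\sum_{d\ge1}\theta^d=k-1,\qquad \theta^k\ge\frac14 .
\]

\begin{theorem}\label{thm:greedy}
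There is an infinite string $S$ over $q$ symbols in which every self-matching satisfies $m<2s/k$.
\end{theorem}

\begin{proof}
At time $t$, give each self-matching $M$ of $S[1,t]$ the weight
\[
w_t(M)=4^m\,\theta^{(a_m-a_1)+(t-a_1)},
\]
and let $\Phi_t$ be the sum of these weights. It suffices to choose the symbols so that $\Phi_t<1$ for all $t$. Indeed, at time $t=b_m$ we then have $1>w_t(M)\ge4^m\theta^{2s}\ge4^{m-2s/k}$.

We have $\Phi_0=0$. Suppose that $S[1,t-1]$ has been chosen and $\Phi_{t-1}<1$. At time $t$, the weight of every existing self-matching is multiplied by $\theta$. Every new self-matching ends in a pair $(a,t)$ with $S[a]=S[t]$. This pair either stands alone or is appended to an existing self-matching with $a_m<a$. Therefore
\[
\Phi_t=\theta\,\Phi_{t-1}+\sum_{a<t:\ S[a]=S[t]}g_t(a),
\]
where
\begin{equation}\label{eq:g}
g_t(a)=4\theta^{t-a}+4\theta\sum_{M:\ a_m<a}\theta^{a-a_m}\,w_{t-1}(M)
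\end{equation}
and $M$ ranges over self-matchings of $S[1,t-1]$. The numbers $g_t(a)$ do not depend on $S[t]$. Summing the geometric series over $a$ gives
\begin{equation}\label{eq:total}
\sum_{a<t}g_t(a)\le4(k-1)+4(k-1)\Phi_{t-1}<8k .
\end{equation}
Define the \emph{load} of a symbol $\sigma$ as the sum of $g_t(a)$ over all $a<t$ with $S[a]=\sigma$. Let $S[t]$ be the first symbol of least load. By \eqref{eq:total}, its load is less than $8k/q=1/k$. Hence $\Phi_t<\theta+1/k=1$.
\end{proof}

The proof is already an algorithm. To run it quickly, we group the self-matchings by their last left end.

\begin{lemma}\label{lem:time}
The first $n$ symbols of $S$ can be computed in time $O(n^3)$, uniformly in $k$.
\end{lemma}

\begin{proof}
If $n\le q$, an unused symbol always has load $0$, so the output is just the first $n$ symbols of the alphabet. Assume $n>q$.

Let $f_t(a)$ be the total weight at time $t$ of the self-matchings with $a_m=a$, and let $h_t(a)$ be the sum over $M$ in \eqref{eq:g}. Then $f_t(t)=0$, $h_t(1)=0$, and for $a<t$,
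\[
h_t(a+1)=\theta\bigl(h_t(a)+f_{t-1}(a)\bigr),\qquad
f_t(a)=\theta f_{t-1}(a)+\mathbf 1_{S[a]=S[t]}\;g_t(a).
\]
From $f_{t-1}$ we thus obtain $h_t$, $g_t$, the loads, $S[t]$ and $f_t$, in this order. This takes $O(n)$ additions, comparisons, and multiplications by $4$ or $\theta$. All the numbers involved are integer multiples of $k^{-2n}$ smaller than $8k$. As $k<n$, each fits in $O(n)$ words, and each operation takes time $O(n)$. The $n$ steps therefore take time $O(n^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Take $k=\lceil4/\eps\rceil$. By Theorem~\ref{thm:greedy}, adjacent substrings satisfy $\LCS(X,Y)<2(|X|+|Y|)/k\le\frac\eps2(|X|+|Y|)$. Lemma~\ref{lem:time} gives the running time.
\end{proof}

\section{Deterministic Long-Distance Constructions}\label{sec:long}

In this section we prove Theorems~\ref{thm:long} and~\ref{thm:infinite}. Nothing here is needed for Theorem~\ref{thm:main}.

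\begin{definition}[Sparse string]
The \emph{width} of a self-matching is $\ell=(a_m-a_1+1)+(b_m-b_1+1)$. A string is \emph{$(\eta,L)$-sparse} if all its self-matchings satisfy both $m\le\eta s$ and $m\le\eta(\ell+L)$.
\end{definition}

Sparseness passes to substrings. A common subsequence of disjoint substrings $X,Y$ gives a self-matching of width at most $|X|+|Y|$. So an $(\eta,c\log n)$-sparse string of length $n$ with $\eta<\eps/4$ is a $c$-long-distance $\eps$-synchronization string.

\subsection{Polynomial Time Construction}

\begin{lemma}\label{lem:long}
For all integers $k,n\ge2$, a $(2/k,\,k\log n)$-sparse string of length $n$ over $8k^2$ symbols can be computed in time $O(n^3)$.
\end{lemma}

\begin{proof}
Run the construction of Section~\ref{sec:upper} for $n$ steps with the weight
\[
w_t(M)+\tfrac1n\,4^m\,\theta^{(a_m-a_1)+(t-b_1)} .
\]
The new term changes by the same factor as $w_t(M)$ when time advances or a pair is appended. So the only change in \eqref{eq:g} is that $4\theta^{t-a}$ becomes $4\theta^{t-a}+4/n$. This adds less than $4$ to the sum in \eqref{eq:total}, which stays below $8k$. The total weight therefore stays below $1$.

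At time $b_m$, the old term gives $m<2s/k$. The new term gives $4^{m-\ell/k}<n$, that is, $m<\ell/k+\log_4n$. The proof of Lemma~\ref{lem:time} applies with common denominator $nk^{2n}$.
\end{proof}

Taking $k=\lceil9/\eps\rceil$ proves the first statement of Theorem~\ref{thm:long}.

\subsection{Linear Time Construction}

As in~\cite{HS18,CHLSW}, we gain speed by concatenating short codewords. The next lemma is a variant of the block-counting arguments in~\cite{BZ,CHLSW}. The use of two alternating alphabets comes from~\cite{CHLSW}.

An \emph{$\eta$-code of length $B$} is a family of strings $U_\sigma$ of length $B$ such that $\LCS(U_\sigma,U_\tau)\le\eta B$ for $\sigma\ne\tau$, and every self-matching of every $U_\sigma$ satisfies $m\le\eta s$.

\begin{lemma}\label{lem:subst}
Let $T$ be $(\eta,L)$-sparse, and let $(U_\sigma)$ be an $\eta$-code of length $B$ indexed by the alphabet of $T$. Form $S$ by replacing each $T[x]$ with the block $U_{T[x]}$ and tagging the symbols of this block with the parity of $x$. Then $S$ is $(12\eta,\,B(L+1))$-sparse.
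\end{lemma}

\begin{proof}
Let $M$ be a self-matching of $S$. Let $I$ and $J$ be the intervals of indices of the blocks that meet $[a_1,a_m]$ and $[b_1,b_m]$, respectively. Say that a pair of $M$ has \emph{type} $(x,y)$ if it joins block $x$ to block $y$. Along $M$ both $x$ and $y$ are nondecreasing, so at most $|I|+|J|$ types occur.

Call an occurring type \emph{heavy} if $x<y$ and $T[x]=T[y]$. By the definition of a code, each other type accounts for at most $\eta B$ pairs. Take a maximal set of heavy types with distinct first coordinates and distinct second coordinates, and let $\nu$ be its size. This set is empty or is a self-matching of $T$. By maximality, every pair of heavy type has its left end in one of $\nu$ blocks or its right end in one of $\nu$ blocks. Hence
\begin{equation}\label{eq:blocks}
m\le\eta B(|I|+|J|)+2\nu B .
\end{equation}

We have $|I|+|J|\le\ell/B+4$ and $\nu\le\eta(|I|+|J|+L)$. So \eqref{eq:blocks} gives
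\[
m\le3\eta(\ell+4B)+2\eta BL\le12\eta\bigl(\ell+B(L+1)\bigr).
\]
It remains to show that $m\le12\eta s$. If $s>B$, then $[a_1,b_m]$ meets at most $3s/B$ blocks. Thus $|I|+|J|\le6s/B$ and $\nu\le3\eta s/B$, and \eqref{eq:blocks} gives the claim. If $s\le B$, then $[a_1,b_m]$ meets at most two consecutive blocks, and these have different tags. So $M$ splits into self-matchings of single blocks whose spans sum to at most $s$, and $m\le\eta s$.
\end{proof}

Where~\cite{CHLSW} uses the linear-time codes of~\cite{GI}, we use the classical Chinese remainder code (see~\cite{GRS}). We need two standard facts: the $B$-th prime is $O(B\log B)$, and the primes up to $P$ can be listed in time $O(P)$~\cite{GM}.

\begin{lemma}\label{lem:crt}
For constant $k$ and large $N$, there is a $(1/k)$-code with $N$ codewords and length $O(\log N/\log\log N)$ over $O(\log^2N)$ symbols. After $O(\log N)$ preprocessing, any symbol of any codeword can be computed in time $O(1)$.
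\end{lemma}

\begin{proof}
Let $d=O(\log N/\log\log N)$ be the least integer with $d!\ge N$. Put $B=kd$ and list the first $B$ primes $p_1<\dots<p_B=O(\log N)$. For $0\le x<N$, let $U_x[r]=(r,\,x\bmod p_r)$ for $1\le r\le B$. No codeword repeats a symbol, so none has a self-matching. The symbols shared by $U_x$ and $U_y$ correspond to primes dividing $x-y$. If $x\ne y$, there are fewer than $d=B/k$ of these, because a product of $d$ distinct primes exceeds $d!$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}, second statement]
Let $k=\lceil7000/\eps\rceil$. We may assume that $n$ is large in terms of $k$, since otherwise Lemma~\ref{lem:long} suffices. The string $0,1,\dots,n-1$ has no self-matching, so it is $(1/k,0)$-sparse. We apply Lemma~\ref{lem:subst} to it three times.
\begin{enumerate}
\item Use Lemma~\ref{lem:crt} with $N=n$. The block length is $B_1=O(\log n/\log\log n)$, and the new alphabet has size $N_1=O(\log^2n)$.
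\item Use Lemma~\ref{lem:crt} with $N=N_1$. The block length is $B_2=O(\log\log n/\log\log\log n)$, and the new alphabet has size $N_2=O((\log\log n)^2)$.
\item Choose $B_3=O(\log\log\log n)$ with $B_3\ge k\log(N_2B_3)$. Take the string of length $N_2B_3$ from Lemma~\ref{lem:long} and cut it into $N_2$ blocks of length $B_3$. Any two blocks have $\LCS$ at most $\frac2k(2B_3+B_3)$, so the blocks form a $(6/k)$-code. Use this code.
\end{enumerate}
The result is a $(12^3/k,\,3B_1B_2B_3)$-sparse string over $16k^2$ symbols. Since $12^3/k<\eps/4$ and $B_1B_2B_3=O(\log n)$, its first $n$ symbols form the required string.

The preprocessing lists the primes and builds the third code, in time $O(\log n+(N_2B_3)^3)=O(\log n)$. To find a symbol, we split its position into a block index and three offsets by division. We then compute two remainders and three parities, and make one lookup in the third code.
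\end{proof}

For large $n$ this proof gives $c=O(\eps^{-3})$, whereas the linear-time construction of~\cite{CHLSW} has $c=O(\eps^{-2})$. Omitting step~2 gives $B_3=O(k\log\log n)$ and hence $c=O(\eps^{-2})$. The preprocessing then takes time polynomial in $\log n$, as does building the synchronization circle in~\cite{CHLSW}, and the whole string still takes time $O(n)$.

\subsection{Highly Explicit Infinite Strings}

The following way of joining finite strings is that of~\cite{CHLSW}.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Let $K=\lceil4/\eps\rceil+1$ and $S=S_1S_2\cdots$, where $S_j$ is the $(\eps/2)$-synchronization string of length $K^j$ from the second statement of Theorem~\ref{thm:long}. Use one alphabet for odd $j$ and a disjoint one for even $j$.

Take a common subsequence of adjacent substrings $X,Y$ of total length $l$, where $Y$ ends in $S_j$. If $X$ starts before $S_{j-1}$, then $l\ge K^{j-1}$, and fewer than $K^{j-1}/(K-1)\le\eps l/4$ positions precede $S_{j-1}$. Discard the pairs that use these positions. As consecutive pieces have disjoint alphabets, all remaining pairs lie in a single piece, the one containing the boundary between $X$ and $Y$. So there are fewer than $\eps l/4$ of them, and \eqref{eq:sync} follows.

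Finally, $S[1,i]$ lies within pieces of total length $O(i)$, and $S[i,i+\log i]$ meets at most two pieces, each of length $O(i)$. This gives the running times.
\end{proof}

\section{The $\Omega(\eps^{-3/2})$ Lower Bound on Alphabet Size}\label{sec:lower}

In this section we prove part (c) of Theorem~\ref{thm:main}. The first step is the self-matching property of Haeupler and Shahrasbi~\cite{HS17}, which we prove for completeness.

\begin{lemma}\label{lem:self}
Every self-matching of an $\eps$-synchronization string of length $n$ has size less than $\eps n$.
\end{lemma}

\begin{proof}
Divide the pairs into consecutive groups. A group opens with the first unused pair $(a,b)$ and takes all later pairs whose left end is less than $b$. Let $b'$ be its last right end. The group is a common subsequence of the adjacent substrings $X=S[a,b)$ and $Y=S[b,b']$, so it has fewer than $\frac\eps2(|X|+|Y|)$ pairs. The next group opens with a left end at least $b$ and a right end greater than $b'$. Hence the intervals $X$ are pairwise disjoint, and so are the intervals $Y$. Summing over the groups gives $m<\frac\eps2\cdot2n$.
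\end{proof}

The second step is the three-permutation argument of Beame and Huynh-Ngoc~\cite{BH}, which Bukh and Zhou~\cite{BZ} applied to words of length $3q$ over $q$ symbols. It rests on the Erd\H{o}s--Szekeres theorem~\cite{ESz}: if a sequence of $N$ distinct numbers has no increasing subsequence longer than $D$, then it has a decreasing subsequence of length at least $N/D$. (Label each term by the length of the longest increasing subsequence ending there. Terms with equal labels decrease.)

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Suppose that the string uses $q\le(3\eps)^{-3/2}$ symbols. Its length is then at least $3q$, and we keep only the first $3q$ positions. Let $D\ge1$ be the largest size of a self-matching of this prefix. By Lemma~\ref{lem:self}, $D<3\eps q$.

At least $q$ positions $p$ are neither the first nor the last occurrence of their symbol. For such $p$, let $p^-$ and $p^+$ be the previous and the next occurrence. The maps $p\mapsto p^-$ and $p\mapsto p^+$ are injective. List these positions $p$ in increasing order.

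Along any subsequence on which $p^-$ increases, the pairs $(p^-,p)$ form a self-matching. So $p^-$ decreases along some subsequence of length at least $q/D$. Within that subsequence, the same reasoning applied to the pairs $(p,p^+)$ leaves at least $q/D^2$ positions along which $p^+$ also decreases. Read backwards, their pairs $(p^-,p^+)$ form a self-matching. Thus $q\le D^3<(3\eps q)^3$. This gives $q>(3\eps)^{-3/2}$, a contradiction.
\end{proof}

\end{document}
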